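\documentclass{amsart}
\usepackage{amssymb,fullpage}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{coro}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\res}{{\restriction}}
\newcommand{\dn}{{\downarrow}}
\newcommand{\q}{\mathbf q}
\newcommand{\FF}{\mathbb F}
\newcommand{\PP}{\mathbb P}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\X}{\mathcal X}
\newcommand{\D}{\mathcal D}
\newcommand{\ZFC}{\mathrm{ZFC}}
\DeclareMathOperator{\dom}{dom}
\numberwithin{equation}{section}

\begin{document}
\title[Definable branches]{The consistency strength of definable branches\\ through definable trees on $\aleph_1$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the consistency strength of the statement that every $\omega_1$-tree which is first order definable over $(H_{\omega_1},\in)$ has a cofinal branch which is itself so definable. It is that of an inaccessible $\kappa$ for which $V_\kappa$ expands to a model of G\"odel--Bernays set theory in which Ord is weakly compact. This lies strictly between a Mahlo cardinal and a weakly compact cardinal. The same hypothesis is exact at every $\aleph_n$, $n\geq1$, and the models satisfy GCH.
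\end{abstract}
\maketitle

\section{Introduction}

Aronszajn trees on $\aleph_1$ exist in ZFC, but they need not be definable. Leshem \cite{Le} showed that the definable tree property, which says that every $\omega_1$-tree definable with parameters over $(H_{\omega_1},\in)$ has a cofinal branch, is equiconsistent with a $\Pi^1_1$ reflecting cardinal. This is weaker than a Mahlo cardinal. Bagaria and Bosch \cite{BB} studied related definable versions of weak compactness in connection with Solovay models. Daghighi and Pourmahdian \cite{DP} obtained the definable tree property at all successors of regular cardinals, and Golshani and Mirabi \cite{GM} at all uncountable regular cardinals.

In all these results the tree is definable and the branch is arbitrary. Enayat and Hamkins \cite{EH} drew attention to this point. They proved that every model of ZFC carries a definable Ord-tree without a \emph{definable} cofinal branch. Their theorem does not apply to $H_{\omega_1}$, where the power set axiom fails. Indeed, if every real has a sharp and every definable subset of $\omega_1$ is constructible from a real, as happens under determinacy in $L(\mathbb R)$, then definable trees on $\omega_1$ have definable branches. These are very strong assumptions.

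In this paper we strengthen the conclusion of Leshem's theorem by making the branches definable, and we find the optimal hypothesis. Call an inaccessible $\kappa$ \emph{predicatively weakly compact} if there is $\X\subseteq P(V_\kappa)$ such that $(V_\kappa,\X)$ satisfies G\"odel--Bernays set theory and every $\kappa$-tree in $\X$ has a cofinal branch in $\X$. The first order consequences of this class theory were determined by Enayat \cite{En}.

\begin{theorem}\label{main}
The following are equiconsistent over ZFC. Definability is over $(H_{\omega_1},\in)$, with parameters.
\begin{enumerate}
\item There is a predicatively weakly compact cardinal.
\item Every definable $\omega_1$-tree with underlying set $\omega_1$ has a definable cofinal branch.
\item Every definable $\omega_1$-tree, with any underlying set, has a definable cofinal branch, and every definable partition of $[\omega_1]^n$, $n<\omega$, into countably many pieces has a definable uncountable homogeneous set.
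\end{enumerate}
Moreover, (2) implies that $\omega_1$ is predicatively weakly compact in $L$.
\end{theorem}

In particular (2) gives Mahlo cardinals in $L$, so it cannot be obtained from a $\Pi^1_1$ reflecting cardinal. On the other hand it needs less than a weakly compact cardinal.

The forcing adds $\kappa$ many reals, each of which codes a generic subset of $\kappa$. The coding is a variant of Jensen's \cite{BJW}. The use of Skolem hulls at limit stages and the reduction of dense sets are his ideas. Our limit coding is related to Friedman's coding delays \cite{Fr}, and Jensen coding was combined with the collapse of a large cardinal in \cite{FS}. Since we need products and preservation of local weak compactness, we develop the coding from the beginning. We also have to make countably many sets definable in such a way that each formula sees only finitely many of them. Constructions of this kind go back to Harrington; see \cite{KL}. We use for this purpose back-and-forth trees of finite height, as in computable structure theory \cite{HW}.

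Section \ref{trees} fixes the notions of definability. In section \ref{card} we characterize predicatively weakly compact cardinals in $L$ by an embedding property and locate them in the large cardinal hierarchy. Section \ref{coding} develops the coding, and section \ref{model} builds a model of (3). The lower bound is proved in section \ref{lower}. Section \ref{higher} treats higher cardinals.

\section{Definable trees and definable branches}\label{trees}

Let $\kappa$ be regular and uncountable. A \emph{$\kappa$-tree} is a rooted tree of height $\kappa$ whose levels have size less than $\kappa$. A \emph{cofinal branch} is a chain which meets every level. \emph{Definable} means first order definable over $(H_\kappa,\in)$ with parameters. As in \cite{Le}, a tree is definable in the \emph{very wide sense} if its underlying set and its order are definable, and in the \emph{strict sense} if in addition the underlying set is $\kappa$.

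\begin{definition}
$\kappa$ has the \emph{definable branch property} if every $\kappa$-tree definable in the strict sense has a definable cofinal branch.
\end{definition}

We call $s\subseteq\kappa$ a \emph{limit point} of a sequence $\langle s_\xi:\xi<\kappa\rangle$ of subsets of $\kappa$ if for every $\delta<\kappa$ there is $\xi\geq\delta$ with $s\cap\delta=s_\xi\cap\delta$.

\begin{lemma}\label{limitpoints}
Suppose that every definable $\kappa$-sequence of subsets of $\kappa$ has a definable limit point. Then $\kappa$ has the definable branch property, and every definable $h:[\kappa]^n\to\theta$, where $n<\omega$ and $\theta<\kappa$, has a definable homogeneous set of size $\kappa$.
\end{lemma}

\begin{proof}
Given a tree on $\kappa$, let $s_\xi$ be the set of predecessors of the least element of level $\xi$. The union of any $\alpha<\kappa$ levels is bounded in $\kappa$, so every limit point is a cofinal branch.

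For partitions the case $n=1$ is clear. Given $h:[\kappa]^{n+1}\to\theta$, identify $[\kappa]^n\times\theta$ definably with $\kappa$. Let $s$ be a definable limit point of the sets $s_\xi=\{(u,h(u\cup\{\xi\})):u\in[\xi]^n\}$. Let $\xi_i$ be the least ordinal above all $\xi_j$, $j<i$, such that $s_{\xi_i}$ and $s$ agree on $[\{\xi_j:j<i\}]^n\times\theta$. On the definable set $\{\xi_i:i<\kappa\}$ the value of $h$ does not depend on the largest argument. Now use induction.
\end{proof}

\section{Predicatively weakly compact cardinals}\label{card}

A \emph{tree family} on $\kappa$ is a family $\X$ of relations on $H_\kappa$ with two properties. It contains every relation definable with parameters over a structure $(H_\kappa,\in,A_1,\dots,A_n)$, where $n\geq0$ and $A_i\in\X$. Also, every $\kappa$-tree in $\X$ with underlying set $\kappa$ has a cofinal branch in $\X$. A predicatively weakly compact cardinal carries a tree family.

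\begin{definition}
Assume $V=L$. We say that $\kappa$ has the \emph{embedding property} if there is $\gamma>\kappa$ such that for every $y\in L_\gamma$ there is a triple $(N_0,N_1,j)\in L_\gamma$ as follows: $N_0$ and $N_1$ are transitive models of $\ZFC+V=L$, $y\in N_0$, and $j:N_0\to N_1$ is elementary with critical point $\kappa$.
\end{definition}

\begin{theorem}\label{embedding}
If a regular cardinal $\kappa$ is inaccessible in $L$ and carries a tree family $\X$, then it has the embedding property in $L$.
\end{theorem}

\begin{proof}
We obtain ultrafilters from branches as in \cite[\S5]{Le}. Let $\langle A_i:i<\kappa\rangle\in\X$ list subsets of $\kappa$ from some family which has size $\kappa$ in $L$. For $\delta<\kappa$ the sets $A_i$, $i<\delta$, lie in a constructible family of size less than $\kappa$, so they cut $\kappa$ into fewer than $\kappa$ pieces. The pairs $(\delta,X)$, where $X$ is an unbounded piece, form a $\kappa$-tree. Naming $X$ by its minimum, we get a copy of this tree on $\kappa$ in $\X$. A branch chooses one of $A_i$ and $\kappa\setminus A_i$ for each $i$, so that any fewer than $\kappa$ chosen sets have unbounded intersection. This choice belongs to $\X$.

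Call $\lambda\geq\kappa$ \emph{coded} if $(L_\lambda,\in)$ is isomorphic to a structure on $\kappa$ in $\X$. First form the ultraproduct of the models $L_{(\alpha^+)^L}$, $\alpha<\kappa$, using only the functions $\alpha\mapsto\tau(\alpha,\vec\xi)$, where $\tau$ is a Skolem term and $\vec\xi\in\kappa^{<\omega}$. The sets which have to be measured form a sequence definable over $L_\kappa$, so the first paragraph applies. \L o\'s's theorem holds, the result is well-founded, and the identity function lies above $\kappa$ many ordinals. Hence there is a coded $\lambda>\kappa$ with $L_\lambda\models\ZFC^-$.

If $\lambda<(\kappa^+)^L$ is any such ordinal, we can measure all of $P(\kappa)\cap L_\lambda$. The ultrapower formed with functions in $L_\lambda$ gives an elementary embedding
\begin{equation}\label{k}
k:L_\lambda\to L_{\lambda'}\quad\text{with critical point $\kappa$ and with $\lambda'$ coded.}
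\end{equation}
Then $k(\kappa)$ is coded too, and $L_{k(\kappa)}\models\ZFC$.

If some ordinal $\geq(\kappa^+)^L$ is coded, then so are all ordinals in $[\kappa,(\kappa^+)^L)$, and (\ref{k}) shows that $\kappa$ is weakly compact in $L$. In that case we may work in $L$ with the family of all relations. So we may assume that all coded ordinals are below $(\kappa^+)^L$. Put
\[
\gamma=\sup\{(\kappa^+)^{L_\lambda}:\lambda>\kappa\text{ is coded and }L_\lambda\models\ZFC\}.
\]
Each $y\in L_\gamma$ is coded by a subset of $\kappa$ in one of these models $L_\lambda$. With $k$ as in (\ref{k}), $y\in L_{k(\kappa)}$. Collapsing a hull of $L_{k(\kappa)}$ inside $L_{\lambda'}$, we find a transitive model $N_0$ of $\ZFC+V=L$ which contains $y$ and $\kappa$ and has size $\kappa$ in $L_{\lambda'}$. Apply (\ref{k}) again to get $k':L_{\lambda'}\to L_{\lambda''}$. Then $k'\res N_0\in L_{\lambda''}$. The L\"owenheim--Skolem theorem in $L_{\lambda''}$ now gives the required triple in $L_\gamma$.
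\end{proof}

\begin{coro}\label{position}
\begin{enumerate}
\item In $L$, an inaccessible cardinal is predicatively weakly compact if and only if it has the embedding property. A predicatively weakly compact cardinal remains so in $L$.
\item In $L$, a predicatively weakly compact cardinal is a limit of Mahlo cardinals.
\item A weakly compact cardinal is a limit of predicatively weakly compact cardinals.
\end{enumerate}
\end{coro}

\begin{proof}
(1) If $\gamma$ witnesses the embedding property, take $\X=P(L_\kappa)\cap L_\gamma$. A node of $j(T)$ on level $\kappa$ gives a branch through $T$ in $N_1$. The rest follows from theorem \ref{embedding}.

(2) Take $(N_0,N_1,j)\in L_\gamma$. If $\kappa$ is not Mahlo in $N_1$, then $L_\gamma$ contains a club $C\subseteq\kappa$ without inaccessibles. Take a second embedding $j'$ with $C$ in its domain. Then $\kappa\in j'(C)$ and $\kappa$ is inaccessible, a contradiction. So $\kappa$ is Mahlo in $N_1$, and the claim follows by elementarity.

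(3) Close off under definability and branches to get a witness $\X$ of size $\kappa$, and let $Y\subseteq V_\kappa$ enumerate it. Every inaccessible $\alpha$ with $(V_\alpha,\in,Y\cap V_\alpha)\prec(V_\kappa,\in,Y)$ is predicatively weakly compact.
\end{proof}

\section{The coding}\label{coding}

In this section the ground model is $L$, and $\kappa$ is inaccessible with no weakly compact cardinal below it. Cardinal successors are always those of $L$, and all choices are $<_L$-least. A \emph{level} is now an infinite cardinal $\beta<\kappa$, and $I_\beta=[\beta,\beta^+)$. A set $D\subseteq[\omega,\kappa)$ is \emph{thin} if $|D\cap I_\beta|\leq\beta$ for every level $\beta$.

\subsection{Ladders}

For each uncountable level $\alpha$ we define certain cofinal subsets of $\alpha$, the \emph{ladders at $\alpha$}. Each has a \emph{target} in $I_\alpha$. First colour every $I_\beta$ with the elements of $P(\beta)\cup\{*,\dagger\}$, using each colour $\beta^+$ times.

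If $\alpha=\beta^+$, the ladders at $\alpha$ are $\alpha^+$ unbounded subsets of $I_\beta$ of colour $*$ with pairwise bounded intersections. Their targets enumerate $I_\alpha$. We call them \emph{successor ladders}.

For uncountable limit cardinals $\alpha<\kappa$ choose $Z_\alpha\subseteq\alpha$ so that $Z_\alpha\cap\bar\alpha\neq Z_{\bar\alpha}$ whenever $\bar\alpha<\alpha$. For singular $\alpha$, take a cofinal set whose minimum and order type both equal $\operatorname{cf}\alpha$. For inaccessible $\alpha$, take an $\alpha$-Aronszajn subtree of $2^{<\alpha}$, and let $Z_\alpha$ consist of $0$ and those $1+\xi$ for which the $\xi$-th element of $L$ is in the tree. The restriction of this tree to a smaller inaccessible height has a cofinal branch, so these sets are as required.

Call $\nu\in(\alpha,\alpha^+)$ \emph{suitable} if $L_\nu\models\ZFC^-$, $Z_\alpha\in L_\nu$, and $L_\nu$ is the Skolem hull in itself of $\alpha$ together with one parameter. Hulls of $L_{\alpha^+}$ give $\alpha^+$ suitable ordinals. For suitable $\nu$ let $b_\nu$ be the least set such that
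\begin{itemize}
\item $b_\nu$ consists of one point of $I_\beta$, of colour $Z_\alpha\cap\beta$, for each successor level $\beta<\alpha$;
\item $b_\nu$ has bounded intersection with every thin subset of $\alpha$ in $L_\nu$.
\end{itemize}
If $\theta>\nu$ and $L_\theta\models\ZFC^-$, then $L_\theta$ lists these thin sets in order type $\alpha$, and in $I_\beta$ we can avoid the first $\beta$ of them. So $b_\nu$ exists and belongs to $L_\theta$. The sets $b_\nu$ are the \emph{limit ladders} at $\alpha$. Assign targets so that each point of $I_\alpha$ is used $\alpha^+$ times. From the colours and the choice of the $b_\nu$ we get:
\begin{itemize}
\item[(L1)] If $b\neq b'$ are ladders, then $b\cap b'$ is bounded in $\sup b$. Limit ladders are disjoint from successor ladders.
\item[(L2)] If $D$ is thin and $\alpha$ is an uncountable limit cardinal, then each point of $I_\alpha$ is the target of a ladder $b$ with $b\cap D$ bounded in $\alpha$.
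\end{itemize}

For $\theta>\kappa$ and $x\in L_\theta$, let $C(\theta,x)$ be the set of $\xi\in[\omega,\kappa)$ which are definable in $L_\theta$ from $x$, $\kappa$ and ordinals below $|\xi|$. It is thin.

\begin{lemma}\label{hull}
Let $\theta>\kappa$ be a limit of ordinals $\theta'$ with $L_{\theta'}\models\ZFC^-$, and let $x\in L_\theta$. Let $Y$ be the set of $\xi\in[\omega,\kappa)$ which are $\Sigma_1$-definable in $L_\theta$ from $x$, $\kappa$ and ordinals below $|\xi|$. If a limit ladder $b$ meets $Y$ cofinally, then for all sufficiently large such $\theta'<\theta$ a tail of $b$ is contained in $C(\theta',x)$.
\end{lemma}

\begin{proof}
Let $b=b_\nu$ be a ladder at $\alpha$. Let $M$ be the $\Sigma_1$ hull of $\alpha\cup\{x,\kappa\}$ in $L_\theta$, and let $L_\eta$ be its collapse. The $\Sigma_1$ Skolem function shows that replacement fails in $L_\eta$, so $\nu\neq\eta$. The thin set $Y\cap\alpha$ is definable over $L_\eta$, so $\nu>\eta$ would contradict the choice of $b_\nu$. Hence $\nu<\eta$.

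Models of $\ZFC^-$ are cofinal in $L_\eta$, so $b\in L_\eta$. Thus $b=B\cap\alpha$ for some $B\in M$. For large $\theta'$, the set $B$ is definable in $L_{\theta'}$ from $x$, $\kappa$ and finitely many ordinals below $\alpha$. For a successor level $\beta<\alpha$ above these ordinals, the point of $b\cap I_\beta$ is definable from $B$ and the cardinal predecessor of $\beta$.
\end{proof}

\subsection{Conditions}

We regard $a=\omega\cdot\alpha+(n-1)<\kappa$, where $1\leq n<\omega$, as a \emph{root} of \emph{height} $n$. A \emph{node} above $a$ is a sequence $t=(a,i_1,\dots,i_k)$ of ordinals below $\kappa$ with $1\leq k\leq n$. Its \emph{type} is $(a,k)$ and its \emph{height} is $n-k$. Its \emph{parent}, obtained by deleting $i_k$, is a node or the root. Roots are not nodes. Let $\dn t=\{t_1,\dots,t_k\}$ be the nodes which are initial segments of $t$, in increasing order. A \emph{forest} is a set $c\in L$ of fewer than $\kappa$ nodes such that $\dn t\subseteq c$ for all $t\in c$.

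Let $S$ be the set of successors of uncountable limit cardinals below $\kappa$, and let $J=\bigcup_{\beta\in S}I_\beta$. Each node $t$ will carry generic functions $F^t:J\to\kappa$ and $G^t:[\omega,\kappa)\to2$. The function $G^t$ will code itself downwards. The function $F^t$ has two uses: it lets one name prescribe different conditions to different nodes, and it will let us recognize $t$ in the final model. Put
\[
f_t(\xi)=(a,F^{t_1}(\xi),\dots,F^{t_k}(\xi))\qquad(\xi\in J).
\]
If $(\xi,\xi',u,u')\in J^2\times(\kappa^{<\omega})^2$ is the $o$-th element of $L$, its \emph{marker} is $m(\xi,\xi',u,u')=\aleph_{\omega\cdot(2\cdot o+1)+1}$. This belongs to $S$ and exceeds $\xi$ and $\xi'$. Unboundedly many elements of $S$ are not markers. The level $m(\xi,\xi',u,u')$ is \emph{active for $t$} if $f_t(\xi)=u$ and $f_t(\xi')=u'$. No other level is active for $t$.

We define posets $\FF(t,\beta)$ and \emph{entries} by recursion on $\beta$. An entry at $(t,\beta)$ is a pair $(\dot f,\dot s)$ of nice $\FF(t,\beta)$-names, taken up to forced equality, such that the following are forced.
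\begin{itemize}
\item $\dot s$ is a partial function from $I_\beta$ to $2$.
\item If $\beta\notin S$, then $\dot f$ is empty. If $\beta\in S$, then $\dot f$ is a function on a bounded subset of $I_\beta$, with values below $\beta^{++}$ if $\beta$ is active for $t$, and below $\beta$ otherwise.
\end{itemize}
An element $e$ of $\FF(t,\beta)$ assigns a first component $\dot f$ to every $(u,\beta')$ with $u\in\dn t$ and $\beta'<\beta$. We put $e'\leq e$ if, for all such pairs, the restriction of $e'$ to $\FF(u,\beta')$ forces $e(u,\beta')\subseteq e'(u,\beta')$. This full support iteration adds $F^u\res\beta$ for $u\in\dn t$, and so determines whether $\beta$ is active for $t$. It depends only on $\beta$ and the type of $t$, and we identify the copies. By induction and GCH, all entries lie in $L_\kappa$ and
\begin{equation}\label{size}
|\FF(t,\mu)|\leq\mu\qquad(\mu\in S).
\end{equation}

A \emph{frame} is a pair $(D,R)$, where $D$ is thin and $R$ is a set of successor ladders, at most $\beta$ of which lie in each $I_\beta$. An entry at level $\beta$ \emph{fits} the frame if it is forced that, for some set $R'\subseteq R$ of ladders in $I_\beta$, the part of $\dot s$ outside $D$ is the constant function $1$ on $\bigcup R'\setminus D$. It then fits every larger frame. By (L1),
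\begin{equation}\label{succ}
\dot s\text{ is eventually $1$ on a ladder }b\subseteq I_\beta\quad\text{if and only if}\quad b\in R'.
\end{equation}

An \emph{array} $p$ is an assignment of entries to a set $\dom p$ of pairs $(t,\beta)$, together with one frame which they all fit. Missing entries are read as empty. Restrictions to sets of nodes or of levels have the obvious meaning. The first components of $p$ give elements $e_p(t,\alpha)\in\FF(t,\alpha)$. The union of the second components at $t$ is the \emph{string} of $p$ at $t$.

\begin{definition}
An array $p$ is \emph{truthful} if for all $t$ and $\alpha$ the condition $e_p(t,\alpha)$ forces: if the string at $t$ is eventually $1$ on a ladder at $\alpha$, then it has value $1$ at the target of that ladder.

For a forest $c$, the poset $\PP(c)$ consists of the truthful arrays whose domain has the form $\bigcup_\beta c_\beta\times\{\beta\}$, where the $c_\beta\subseteq c$ are forests, nondecreasing in $\beta$, with $|c_\beta|\leq\beta$.

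For arrays, $p\leq q$ means that $\dom p\supseteq\dom q$ and each $e_p(t,\beta)$ forces $q(t,\beta)\subseteq p(t,\beta)$ in both components. We write $p\sqsubseteq q$ if these inclusions are forced by the trivial condition and the domain and frame of $p$ contain those of $q$.
\end{definition}

We shall use the following facts without further comment.

(a) If $c\subseteq c'$, $p\in\PP(c')$, and $q\leq p\res c$ in $\PP(c)$, then $q\cup p\res(c'\setminus c)$ is a condition below $p$. So generic filters restrict to generic filters.

(b) Truthfulness is preserved if we fill in zeros on a thin set where a string is undefined, or add a single value $1$. So the generic functions $F^t$ and $G^t$ are total, and any value not yet prescribed can be contradicted. Hence a condition is in the generic filter exactly when all its entries evaluate to parts of these functions. The same holds for $\FF(t,\beta)$.

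(c) Call $p\in\PP(c)$ \emph{separated at $\xi\in J$} if it decides the values $F^t(\xi)$, $t\in c$, and makes them distinct. By (\ref{size}), any condition can be extended to be separated at an arbitrarily large $\xi$. Similarly, if $\beta$ is active for $t$, then $F^t$ maps $I_\beta$ onto $\beta^{++}$.

\begin{lemma}\label{decode}
For $\xi\geq\omega_1^L$, $G^t(\xi)=1$ if and only if $G^t$ is eventually $1$ on a ladder with target $\xi$.
\end{lemma}

\begin{proof}
We use density. We may assume that $\dom p$ contains $\dn t$ at all levels and that $e_p(t,|\xi|)$ decides the value of the string at $\xi$. Let $(D,R)$ be the frame.

Suppose that the value is $1$. Take a ladder $b$ with target $\xi$ such that $b\cap D$ is bounded in $\sup b$, using (L2) in the limit case. Put the value $1$ on $b\setminus D$, and add $b$ to $D$ or to $R$. By (L1) the string does not become eventually $1$ on any other ladder. So we still have a condition.

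Suppose that the value is $0$, and let $b$ have target $\xi$. By truthfulness we can extend the first components so as to find an arbitrarily large point of $b$ where the string is $0$ or undefined. Put $0$ there.
\end{proof}

\begin{definition}
A \emph{master} is an array $\q$, defined at all nodes and levels, such that $\q(t,\beta)$ depends only on $\beta$ and the type of $t$, and every tail $\q\res[\sigma,\kappa)$ is truthful. A condition $p\in\PP(c)$ \emph{follows $\q$ from $\sigma$} if $p\leq\q\res(c\times[\sigma,\kappa))$. For a union $E$ of forests, $\QQ(E,\q)$ consists of the conditions in $\PP(c)$, for forests $c\subseteq E$, which follow $\q$ from some level.
\end{definition}

If all entries of $\q$ are empty, then $\QQ(c,\q)$ is dense in $\PP(c)$.

\subsection{Limits and preservation of cardinals}

\begin{lemma}\label{limit}
Let $\langle q_i:i<\delta\rangle$, with $\delta$ a limit ordinal, be a continuous $\sqsubseteq$-decreasing sequence of masters or of conditions. Suppose that $q_{i+1}$ agrees with $q_i$ below $\rho_i$, frames included, and that either
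\begin{itemize}
\item $\rho_i$ is a constant level $\rho$ and $\delta<\rho^+$, or
\item $\rho_i=|\omega+i|^+$, $\delta\leq\kappa$, and the $q_i$ are masters.
\end{itemize}
Let $\theta_i>\kappa$ increase to $\theta$, with $L_{\theta_i}\models\ZFC^-$, and let $x\in L_{\theta_0}$. Suppose that each $q_i$ is $\Sigma_1$-definable in $L_\theta$ from $i,x,\kappa$. Suppose also that in each entry of $q_{i+1}$ at a level $\beta\geq\rho_i$, the function $\dot s$ is forced to be defined on $C(\theta_i,x)\cap I_\beta$. Then the union of the sequence is a master, respectively a condition.
\end{lemma}

\begin{proof}
Each level $\beta$ changes at most $\beta$ times. So the union is an array with a domain of the right form. It suffices to show that if its string at $t$ is eventually $1$ on a ladder $b$ at $\alpha$, then so is the string of some $q_i$. For successor ladders this follows from (\ref{succ}). It is also clear if $\alpha\leq\rho_i$ for some $i$.

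Otherwise $b$ is a limit ladder. By (L1), a tail of $b$ lies in the thin part
\[
D_0\cup\bigcup_{i<\delta}(D_{i+1}\setminus\rho_i)
\]
of the union of the frames. At a level $\beta$, other than $\rho$ in the first case, only steps $i<\beta$ contribute. If $\beta$ is a successor and $i<\beta$, every point of $D_i\cap I_\beta$ is $\Sigma_1$-definable from $x$, $\kappa$ and ordinals below $\beta$, by means of the least enumeration of that set. So lemma \ref{hull} applies. For large $i$ the string of $q_{i+1}$ at $t$ is therefore defined on a tail of $b$, and it agrees there with the union.
\end{proof}

Suppose that a function $\Phi$ assigns to each $\langle q_h:h\leq i\rangle$ a master or condition $q'\sqsubseteq q_i$ which agrees with $q_i$ below $\rho_i$. Put $x=(\Phi,q_0,L_{\kappa^+})$, and let $\theta_i$ be the $i$-th ordinal with $x\in L_{\theta_i}\models\ZFC^-$. Obtain $q_{i+1}$ from $q'$ by filling in zeros on $C(\theta_i,x)\setminus\rho_i$, and take unions at limits. Then lemma \ref{limit} applies at each limit stage. We call this a \emph{canonical recursion}.

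\begin{lemma}[Grafting]\label{graft}
Let $r\in\PP(c)$ and let $\rho$ be a level. Suppose that either
\begin{enumerate}
\item $q\in\PP(c)$ and $r\leq q\res[\rho,\kappa)$, or
\item $q$ is a master, $r$ follows $q$ from $\rho$, and $r$ is separated at a point below $\rho$.
\end{enumerate}
Then there is a condition, respectively a master, $q'\sqsubseteq q$ which agrees with $q$ below $\rho$ and satisfies
\[
e_r(t,\beta)\Vdash q'(t,\beta)=r(t,\beta)\qquad\text{for }(t,\beta)\in\dom r,\ \beta\geq\rho.
\]
Consequently, an array extends $r$ above $\rho$ if it extends $q'\res c$ above $\rho$ and its first components below $\rho$ extend those of $r$.
\end{lemma}

\begin{proof}
In case (1), for $(t,\beta)\in\dom r$ with $\beta\geq\rho$, let $q'(t,\beta)$ name $r(t,\beta)$ if $e_r(t,\beta)$ is in the generic filter, and $q(t,\beta)$ otherwise. In case (2), do this simultaneously for all $t\in c$ of a given type. The conditions $e_r(t,\beta)$ for these $t$ are pairwise incompatible, because $r$ is separated. Keep the other entries, and add the part of the frame of $r$ above $\rho$. Then $q'\sqsubseteq q$.

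To check truthfulness at $\alpha$, work in an $\FF(t,\alpha)$-extension where the first components of $q'$ are contained in the generic functions from some level $\sigma<\alpha$ on. In case (1) we take $\sigma=\omega$. Suppose that the string of $q'$ is eventually $1$ on a ladder at $\alpha$. If it agrees with the string of $q$ on a final segment of $\alpha$, use the truthfulness of $q\res[\sigma,\kappa)$.

Otherwise $\alpha>\rho$, and there is one $t'\in c$ such that the case $e_r(t',\beta)$ occurs at all sufficiently large levels $\beta<\alpha$. Then $e_r(t',\alpha)$ is in the generic filter too. For limit $\alpha$ this follows from (b). For $\alpha=\beta^+$ it holds because the first components of $q'$ at level $\beta$ along $\dn t$ evaluate to those of $r$. So $q'$ evaluates to $r$ on a final segment of $\alpha$ and on $I_\alpha$, and we use the truthfulness of $r$.

The last assertion follows by induction on levels.
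\end{proof}

Let $\mu\in S$ and $\rho=\mu^+$. Suppose that $r$ forces $\mu$ to be inactive for all its nodes. Passing to an equivalent condition, we may assume that its names $\dot f$ at level $\mu$ take values below $\mu$. Let $(D,R)$ be its frame, and let $\zeta\in[\mu,\rho)$ be least with $D\cap\rho\subseteq\zeta$. The \emph{$\rho$-stem} of $r$ consists of $\zeta$, the domain and first components of $r\res\rho$, and the strings restricted to $\zeta$. It involves at most $\mu$ nodes. By (\ref{size}) and GCH there are at most $\rho$ possibilities at each node. On $[\zeta,\rho)$ the strings take only the value $1$.

\begin{lemma}\label{reduce}
Let $\mu\in S$ and $\rho=\mu^+$. Suppose that $p\in\QQ(E,\q)$ forces $\mu$ to be inactive for all $t\in E$. Let $\D_i$, $i<\rho$, be dense. Then there are $q\leq p$ and sets $d_i\subseteq\D_i$ of size at most $\rho$ which are predense below $q$. Moreover, $q$ forces that $r\in d_i$ is in the generic filter if and only if $r\res\rho$ evaluates to part of the generic functions.
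\end{lemma}

\begin{proof}
Run a canonical recursion with constant $\rho$ and $q_0=p$. At step $h$ choose, if possible, some $i$ and some $r_h\leq q_h$ in $\D_i$ which is incompatible with all conditions chosen earlier for $\D_i$. First give each node of $r_h$ not yet in $q_h$ a tail of $\q$. Start these tails at a level $\geq\rho$ from which both conditions follow $\q$. The result is in $\QQ(E,\q)$ and lies above $r_h$. Now graft $r_h$ onto it at $\rho$. If the recursion stops before $\rho^+$, its last condition is as required, by lemma \ref{graft}.

Otherwise $\rho^+$ conditions are chosen for one $\D_i$. Since $\rho^\mu=\rho$, the $\Delta$-system lemma gives two of them, $r_h$ and $r_k$ with $h<k$, whose stems have the same $\zeta$ and agree on their common nodes. The entrywise union $u$ of $r_k$ and $r_h\res\rho$ is then an array. Since $r_k\leq q_{h+1}$, lemma \ref{graft} shows that $u$ extends $r_h$ as well as $r_k$. If a string of $u$ is eventually $1$ on a ladder, then so is the corresponding string of $r_h$ or of $r_k$; for ladders at $\rho$ this uses (\ref{succ}). So $u$ is a condition, a contradiction.
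\end{proof}

Let $\CC(E)$ be the forcing which adds, with finite conditions, a surjection $g^t:\omega\to\omega+a$ for each $t\in E$ with root $a$. For a forest $c$ put $\RR(c)=\PP(c)\times\CC(c)$. If $\D\subseteq\RR(c)$ is dense open, then so are the sets
\[
\D^z=\{p\in\PP(c):\exists z'\leq z\ (p,z')\in\D\}\qquad(z\in\CC(c)).
\]

\begin{coro}\label{preserve}
$\QQ(E,\q)\times\CC(E)$ preserves the regularity of $\kappa$, and $\RR(c)$ preserves its inaccessibility. If in an $\RR(c)$-extension a level $\mu\in S$ with $\mu\geq|\CC(c)|$ is inactive for all $t\in c$, then $\mu^{++}$ remains a cardinal.
\end{coro}

\begin{proof}
Apply lemma \ref{reduce}, in the case of $\RR(c)$ to the sets $\D^z$. It shows that every function from $\mu^+$ to the ordinals has its range covered by a ground model set of size $\mu^+$. This gives the last assertion. Taking for $\mu$ arbitrarily large non-markers, we see that $\QQ(E,\q)$ and $\RR(c)$ keep $\kappa$ regular. By the $\Delta$-system lemma, $\CC(E)$ is $\kappa$-c.c.\ in the extension by $\QQ(E,\q)$.

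Finally, for a large non-marker $\mu$, each subset of $\mu$ added by $\RR(c)$ is determined by the generic functions and a ground model set of triples $(i,r\res\mu^+,z)$ with $i<\mu$. There are fewer than $\kappa$ such sets.
\end{proof}

\subsection{Masters in small models}

Let $N$ be a transitive set model of $\ZFC+V=L$. Let $\lambda\geq\kappa$ be inaccessible in $N$, with no weakly compact cardinal of $N$ below it. Making our definitions in $N$, with $\lambda$ in place of $\kappa$, we obtain $\lambda$-masters and posets $\PP_\lambda(c)$ and $\RR_\lambda(c)$. We use them only for forests $c\in L_\kappa$. Below $\kappa$ the ladders, markers and entries are the same as before. Truthfulness and the order are checked level by level. So the restrictions to $\kappa$ of these masters and conditions are masters and conditions in the sense of $L$.

Let $\q\in N$ be a $\lambda$-master. A condition is a \emph{modification} of $\q$ if for some $\sigma<\kappa$ its array coincides with $\q$ on $c\times[\sigma,\lambda)$, frame included. There are $\kappa$ modifications. A condition is \emph{$\q$-bounded} if from some level $\sigma<\kappa$ on the trivial condition forces its entries to be contained in those of $\q$. It is then $\q'$-bounded for all $\q'\sqsubseteq\q$.

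We say that $K$ \emph{follows $\q$ on $c$} if $K$ is $\RR(c)$-generic over $L$ and contains a condition which follows $\q\res\kappa$ from some level. In that case let $K^\q$ be the upward closure in $\RR_\lambda(c)$ of the $\q$-bounded conditions whose restrictions to $\kappa$ are in $K$.

Suppose that $p\in\PP(c)$ follows $\q\res\kappa$ from $\sigma$, and let $\rho=\beta^+$ with $\sigma\leq\beta<\kappa$. Define $p^\rho$ to be $p$ below $\rho$ and $\q$ on $c\times[\rho,\lambda)$, with one addition. At the targets of those ladders in $I_\beta$ which belong to the frame of $p$, we copy the values of $p$ wherever $\q$ has none. This adds at most $\beta$ points in $I_\rho$ and secures truthfulness at $\rho$. So $p^\rho\in\PP_\lambda(c)$ is a modification of $\q$, and $p\leq p^\rho\res\kappa$. Note that $p^\rho\in N$ although $p$ need not be in $N$.

If $w$ is $\q$-bounded and $p\leq w\res\kappa$, then $p^\rho\leq w$ for all large $\rho$. Hence $K^\q$ is a filter, and it is generated by modifications of $\q$.

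\begin{lemma}\label{master}
Let $\q\in N$ be a $\lambda$-master. Let $\langle(c_i,\D_i):i<\kappa\rangle\in N$, where $\D_i\subseteq\RR_\lambda(c_i)$ is dense open. There is a $\lambda$-master $\q'\sqsubseteq\q$ in $N$ such that $K^{\q'}$ meets $\D_i$ whenever $K$ follows $\q'$ on $c_i$.
\end{lemma}

\begin{proof}
The $\CC(c_i)$-part of $K$ is generic over the extension by its $\PP(c_i)$-part. So, passing to the sets $\D_i^z$, we may ignore $\CC(c_i)$.

In $N$ run a canonical recursion of masters of length $\kappa$, starting from $\q$, with $\rho_h=|\omega+h|^+$. For each non-marker $\mu\in S\cap\kappa$, put $\rho=\mu^+$ and use the steps $h\in[\mu,\rho)$ as follows. Go through all $i<\mu$ with $|c_i|\leq\mu$ and all $\rho$-stems on $c_i$. If some $r\in\D_i$ has the given stem, is separated below $\rho$, and follows the current master from $\rho$, then graft one such $r$. Let $\q'$ be the final union.

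Fix $i$, and let $p\in\PP(c_i)$ follow $\q'\res\kappa$ from $\sigma$. By genericity it suffices to find a modification $w\in\D_i$ of $\q'$ such that $w\res\kappa$ is compatible with $p$. We may assume that $p$ is separated at some $\xi$. Take a non-marker $\mu\in S\cap\kappa$ above $i$, $|c_i|$, $\sigma$ and $\xi$, and put $\rho=\mu^+$. In $N$ choose $r\leq p^\rho$ in $\D_i$, with a frame containing that of $p^\rho$.

This $r$ was a candidate at the step for $i$ and its stem. So some $\tilde r\in\D_i$ with the same stem was grafted. Let $w$ be $\tilde r$ below $\rho$ and $\q'$ on $c_i\times[\rho,\lambda)$. By lemma \ref{graft}, $w\leq\tilde r$. It is truthful up to and including $\rho$ because $\tilde r$ is, and above $\rho$ because $\q'$ is a master. So $w\in\D_i$.

Let $\zeta$ be the ordinal of the common stem. Define $u$ to be $p$ from $\rho$ on. Below $\rho$ let it be $\tilde r$, with the values of the strings of $p$ on $[\zeta,\rho)$ added. Both conditions have only the value $1$ there. The stem of $\tilde r$ is that of $r$, so it extends the corresponding part of $p$. Thus $u$ extends both $p$ and $w\res\kappa$, and it is truthful by (\ref{succ}).
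\end{proof}

For a master $\q$ on $\kappa$, a \emph{$\q$-table over $c$} is a set of modifications of $\q$ in $\RR(c)$. Together with $\q$ it can be coded by a subset of $\kappa$. A \emph{$\q$-statement over $c$} is an infinitary propositional formula with at most $\kappa$ subformulas whose atoms have the form ``$w\in K$'', with $w\in\RR(c)$ a $\q$-bounded condition.

\begin{lemma}\label{read}
Let $\lambda=\kappa$. Suppose that in $N$ we are given a master $\q$ and, for $i<\kappa$, a $\q$-statement $\Theta_i$ over $c_i$. Then $N$ contains a master $\q'\sqsubseteq\q$ and a sequence of $\q'$-tables $W_i$ such that, whenever $K$ follows $\q'$ on $c_i$, the statement $\Theta_i$ holds if and only if $K$ meets $W_i$.
\end{lemma}

\begin{proof}
Write the statements with negation and disjunction, and read them in the forcing language of $N$. Apply lemma \ref{master} to the following dense sets. For each atom $w$, take the conditions which extend $w$ or are incompatible with it. For each subformula, take the conditions which decide it. For each disjunction, take the conditions which force its negation or one of its disjuncts.

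Here $K^{\q'}\subseteq K$, and each atom which lies in $K$ lies in the filter $K^{\q'}$. By induction, a subformula is true if and only if some member of $K^{\q'}$ forces it over $N$. Let $W_i$ be the set of modifications of $\q'$ which force $\Theta_i$ over $N$.
\end{proof}

\begin{lemma}\label{branch}
Let $j:N_0\to N_1$ be an elementary embedding of transitive set models of $\ZFC+V=L$ with critical point $\kappa$. Suppose that in $N_0$ we are given a master $\q$ and a $\kappa$-sequence of systems $\langle W(\xi,i):\xi,i<\kappa\rangle$ of $\q$-tables, each system over a single forest $c$. Then $N_1$ contains a master $\q''\sqsubseteq\q$ on $\kappa$, and an assignment of $\q''$-tables $\langle W'(i):i<\kappa\rangle$ to each system, with the following property. Whenever $K$ follows $\q''$ on $c$,
\[
s=\{i:K\text{ meets }W'(i)\}\quad\text{is a limit point of the sets}\quad s_\xi=\{i:K\text{ meets }W(\xi,i)\}.
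\]
\end{lemma}

\begin{proof}
We describe $\kappa$ dense sets for one system, and treat all systems together. Let $\dot s$ be the natural name in $N_0$ for the sequence of the $s_\xi$. For $\xi,i<\kappa$, take the conditions which extend a member of $W(\xi,i)$ or are incompatible with all its members. For $\delta<\kappa$, take the conditions which force, for some specific $\eta<\kappa$,
\begin{equation}\label{bound}
\forall\xi\in[\delta,\kappa)\ \exists\xi'\in[\delta,\eta)\quad\dot s_\xi\cap\delta=\dot s_{\xi'}\cap\delta.
\end{equation}
These are dense because $\kappa$ remains inaccessible, by corollary \ref{preserve} in $N_0$. Let $\q'$ be given by lemma \ref{master} in $N_0$.

Now work in $N_1$ with $\lambda=j(\kappa)$ and the $\lambda$-master $j(\q')$. For $i<\kappa$, take the conditions which decide ``$i\in j(\dot s)_\kappa$''. For $\delta<\kappa$, take those which either force
\begin{equation}\label{agree}
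j(\dot s)_\kappa\cap\delta=j(\dot s)_\xi\cap\delta
\end{equation}
for a specific $\xi\in[\delta,\kappa)$, or force that there is no such $\xi$. Let $\q^*\sqsubseteq j(\q')$ be given by lemma \ref{master}, and put $\q''=\q^*\res\kappa$. Let $W'(i)$ consist of the restrictions to $\kappa$ of the modifications of $\q^*$ which force $i\in j(\dot s)_\kappa$.

Suppose that $K$ follows $\q''$. If $w\in K$ is a modification of $\q'$, then $j(w)$ is $\q^*$-bounded and $j(w)\res\kappa=w$. So $j[K^{\q'}]\subseteq K^{\q^*}$. Fix $\delta$. The filter $K^{\q^*}$ contains the image of a condition forcing (\ref{bound}), so it contains a condition forcing (\ref{agree}) for a specific $\xi\in[\delta,\kappa)$. For each $i<\delta$, some $w\in K^{\q'}$ decides ``$i\in\dot s_\xi$'' in agreement with $s_\xi$. Then $j(w)$ decides ``$i\in j(\dot s)_\xi$'' in the same way. Since $K^{\q^*}$ is a filter, $s\cap\delta=s_\xi\cap\delta$.
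\end{proof}

\section{The forcing construction}\label{model}

\begin{theorem}\label{upper}
Let $\kappa$ be the least predicatively weakly compact cardinal of $L$. There is a generic extension of $L$ in which $\kappa=\omega_1$ and statement (3) of theorem \ref{main} holds.
\end{theorem}

There is no weakly compact cardinal of $L$ below $\kappa$, so section \ref{coding} applies. Let $\gamma$ witness the embedding property. We shall construct a master $\q$ and sets $A_n\subseteq\kappa$ for $n\geq1$. The set $A_{m+1}$ will code limit points for the sequences defined by formulas of depth $m$. Formulas are built with $\neg,\wedge,\exists$, and the \emph{depth} counts all three.

\subsection{The master and the model}

The root $\omega\cdot\alpha+(n-1)$ gets the \emph{bit} $1$ if $\alpha\in A_n$, and the bit $0$ otherwise. An \emph{$m$-labelling} $\ell$ of a forest $c$ gives a label $0$ or $1$ to each node of $c$ of height at most $m$. Roots of height at most $m$ are labelled by their bits. We require that nodes of height $0$ have label $0$, and that the parent of a node with label $0$ has label $1$ if it is labelled. This notion depends only on $A_1,\dots,A_m$. By restriction we also regard $\ell$ as an $m'$-labelling for $m'<m$.

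A \emph{term over $c$} is either an ordinal below $\kappa$, which denotes itself, or a triple $(c_0,\delta,\xi)$ with $c_0\subseteq c$ a forest and $\delta,\xi<\kappa$. Given an $\RR(c)$-generic $K$, let $x$ be the bounded subset of $L_\kappa$ which codes $\langle F^t\res\delta,G^t\res\delta,g^t:t\in c_0\rangle$. The triple denotes the $\xi$-th element of $L[x]$. We write $\tau[K]$ for the value of a term $\tau$.

The first master $\q_0$ writes $F^t$ into $G^t$. For $\beta\in S$, identify $I_\beta\times\beta^{++}$ with the first $\beta^{++}$ points of colour $\dagger$ in $I_{\beta^{++}}$. On these points, let the string at $t$ be the characteristic function of the graph of $F^t\res I_\beta$. Everything else is empty. No ladder has a point of colour $\dagger$, so $\q_0$ is a master.

At stage $m$ we have $\q_m$, the sets $A_1,\dots,A_m$, and tables $W(\psi,c,\ell,\vec\tau)$ for formulas $\psi$ of depth less than $m$. Let $\theta_m>\kappa$ be least such that $L_{\theta_m}\models\ZFC^-$ and $L_{\theta_m}$ contains everything chosen so far. Let $(N_0,N_1,j)\in L_\gamma$ be the least triple from the embedding property with $L_{\theta_m}\in N_0$. Fill in zeros in $\q_m$ on $C(\theta_m,\emptyset)$.

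Next consider a formula $\varphi$ of depth $m$, an $m$-labelled forest $(c,\ell)$ and terms $\vec\tau$ over $c$. We assign to them a statement over $c$.
\begin{itemize}
\item If $\varphi$ is atomic, the usual recursion on the constructible hierarchy translates $\varphi(\vec\tau[K])$ into an infinitary Boolean combination of assertions about single values of $F^t$, $G^t$ and $g^t$. Each such assertion is a disjunction of atoms whose entries are empty from some level on. We take the resulting statement.
\item If $\varphi$ is a negation or a conjunction, take the same Boolean combination of the statements ``$K$ meets $W(\psi,c,\ell,\vec\tau)$'' for its immediate subformulas $\psi$.
\item If $\varphi$ is $\exists y\,\psi$, take the disjunction of the atoms ``$w\res c\in K$''. Here $w\in W(\psi,c',\ell',\tau,\vec\tau)$, where $(c',\ell')$ ranges over the $m$-labelled forests extending $(c,\ell)$ and $\tau$ over the terms over $c'$.
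\end{itemize}
These $\kappa$ statements form a sequence in $N_0$. Lemma \ref{read} extends the master and converts them into tables $W(\varphi,c,\ell,\vec\tau)$. Now apply lemma \ref{branch} to all systems
\[
\langle W(\varphi,c,\ell,\xi,i,\tau):\xi,i<\kappa\rangle
\]
with $\varphi$ of depth $m$. This gives $\q_{m+1}$. Let $A_{m+1}\subseteq\kappa$ code $\q_{m+1}$ and the indexed family of all the resulting tables $W'(i)$.

All these objects lie in $L_\gamma$, so the recursion continues. Each stage is computed from the least triple by making least choices inside $N_0$ and $N_1$. Hence each $\q_m$ is $\Sigma_1$-definable from $\kappa$ in $L_{\sup_m\theta_m}$. By lemma \ref{limit}, with $\rho=\omega$, the union $\q$ of the $\q_m$ is a master.

Give each node $(a,i_1,\dots,i_k)$ the parity of $i_k$ as its bit. Let $E$ be the set of nodes $t$ such that, throughout $\dn t$, every node with bit $1$ has positive height and every node with bit $0$ has a parent with bit $1$. Then:
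\begin{itemize}
\item[(E1)] A root or node of $E$ of positive height has $\kappa$ children in $E$ with bit $1$.
\item[(E2)] A root or node of $E$ has $\kappa$ children in $E$ with bit $0$ if its own bit is $1$, and none otherwise.
\end{itemize}

Force over $L$ with $\QQ(E,\q)\times\CC(E)$. Our model is $V=L[F,G,g]$, where $F,G,g$ are the indexed families of generic functions. By corollary \ref{preserve}, $\kappa=\omega_1^V$. Write $H=H_{\omega_1}^V$.

An \emph{embedding} $\pi:c\to E$ is an injection in $L$ which preserves types and parents. It \emph{respects} a labelling if the bit of $\pi(t)$ is the label of $t$ whenever $t$ is labelled. Pulling back the generic filter along $\pi$ gives an $\RR(c)$-generic $K_\pi$. It follows $\q$, and hence all the masters used above. When $\pi$ is an inclusion we write $K_c$.

Since $V=L[Z]$ for a set $Z\subseteq\omega_1$ coding $F,G,g$, condensation shows that every element of $H$ is in $L_\kappa[Z\cap\delta]$ for some $\delta<\kappa$. So it has the form $\tau[K_c]$ for some forest $c\subseteq E$.

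For such a $c$, let $x_c$ be a bounded subset of $\kappa$ coding $\langle F^t\res\delta,G^t\res\delta,g^t:t\in c\rangle$, where $\delta\geq\omega_1^L$ is a level from which $K_c$ follows $\q_0$. Lemma \ref{decode} recovers each $G^t$ from $x_c$ by recursion, and then $F^t$ can be read off. Thus $L[K_c]=L[x_c]$, and the functions $F^t,G^t,g^t$ for $t\in c$ are definable over $H$ from $x_c$, by formulas independent of $c$.

\subsection{Definable sets in the model}

\begin{lemma}\label{An}
Each $A_n$ is definable over $H$.
\end{lemma}

\begin{proof}
Call $f:J\to\kappa^{<\omega}$ \emph{certified} if there are a bounded $z\subseteq\kappa$ and $\delta<\kappa$ such that, for all $\xi,\xi'\in J$ with $\xi\geq\delta$, the ordinal $m(\xi,\xi',f(\xi),f(\xi'))^{++}$ is not a cardinal of $L[z]$. For $t\in E$, the function $f_t$ is certified by $z=x_{\dn t}$.

Conversely, let $z,\delta$ certify $f$, and take $c\subseteq E$ with $z\in L[K_c]$. By density there is $\xi\geq\delta,|\CC(c)|$ at which the $f_t$, $t\in c$, take distinct values. By corollary \ref{preserve}, for every $\xi'$ the marker $m(\xi,\xi',f(\xi),f(\xi'))$ is active for some $t\in c$. The equation $f_t(\xi)=f(\xi)$ determines this $t$. Hence $f=f_t$.

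One formula defines all the $f_t$ from suitable parameters. It is a first order property of a parameter that this formula defines a certified function. So we can quantify in $H$ over the functions $f_t$, $t\in E$. Distinct nodes have distinct functions. The function $f_t$ displays the type of $t$, and deleting the last coordinate gives the function of its parent. Thus $H$ interprets $E$ with its roots. By (E2), a root or node has bit $1$ if and only if it has a child with bit $0$. Unfolding this $n$ times defines $A_n$.
\end{proof}

\begin{lemma}\label{copy}
Let $(c',\ell')$ be $m$-labelled, where $m\geq1$. Let $c\subseteq c'$, and let $\pi:c\to E$ respect $\ell'\res c$. Suppose that $w\in\RR(c')$ is $\q$-bounded and $w\res c\in K_\pi$, and let $d\subseteq E$ be a forest. Then $\pi$ extends to an embedding $\pi':c'\to E$ which respects the labels of height less than $m$, sends $c'\setminus c$ outside $d$, and has $w\in K_{\pi'}$.
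\end{lemma}

\begin{proof}
We use density. Take a condition $p$ below the image of $w\res c$. Define $\pi'$ from the roots outwards, always choosing new nodes outside $d$, $\pi[c]$ and the nodes used by $p$. Whenever possible, send a new node to one with bit $1$, using (E1). The only exception is a node of height less than $m$ with label $0$. Its parent has label $1$, so the image of the parent has bit $1$. Then (E2) provides a child with bit $0$.

Choose a level $\sigma\geq|c'|$ from which $p$ follows $\q$ and the entries of $w$ are contained in those of $\q$. Add the nodes $\pi'[c'\setminus c]$ to $p$. Give them the $\CC$-part of $w$, the entries of $w$ below $\sigma$, and the entries of $\q$ from $\sigma$ on. At the new nodes, truthfulness up to $\sigma$ comes from $w$, and above $\sigma$ from $\q$. The result is a condition extending $p$ and the image of $w$.
\end{proof}

\begin{lemma}\label{truth}
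Let $\varphi$ have depth $m$, let $\pi:c\to E$ respect an $m$-labelling $\ell$, and let $\vec\tau$ be terms over $c$. Then $H\models\varphi(\vec\tau[K_\pi])$ if and only if $K_\pi$ meets $W(\varphi,c,\ell,\vec\tau)$.
\end{lemma}

\begin{proof}
We use induction on $m$. By lemma \ref{read}, $K_\pi$ meets the table exactly when the corresponding statement holds. So only the case $\varphi=\exists y\,\psi$ needs attention.

A witness in $H$ has the form $\tau[K_{\pi'}]$ for some embedding $\pi':c'\to E$ extending $\pi$. Let $\ell'$ be the $m$-labelling given by the bits of the images. By induction $K_{\pi'}$ contains some $w\in W(\psi,c',\ell',\tau,\vec\tau)$, and then $w\res c\in K_\pi$.

Conversely, suppose that $w\in W(\psi,c',\ell',\tau,\vec\tau)$ and $w\res c\in K_\pi$. Take $\pi'$ from lemma \ref{copy}. By induction $\tau[K_{\pi'}]$ is a witness.
\end{proof}

\begin{lemma}\label{od}
Let $c\subseteq E$ be a forest and $\tau$ a term over $c$. If $y\in H$ is definable over $H$ from $\tau[K_c]$ and ordinals, then $y\in L_\kappa[x_c]$.
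\end{lemma}

\begin{proof}
Let a formula of depth $m$ define $y$, and write $y=\tau'[K_{c'}]$ with $c\subseteq c'\subseteq E$. Label $c'$ by its bits up to height $m+1$. By lemmas \ref{truth} and \ref{copy}, there is an embedding $\pi'$ of $c'$ which fixes $c$, such that $c''=\pi'[c']$ meets $c'$ only in $c$ and $\tau'[K_{\pi'}]$ satisfies the same definition. So $y\in L[K_{c'}]\cap L[K_{c''}]$.

Solovay's argument for mutually generic filters shows that this intersection is $L[K_c]$. By induction on rank it is enough to consider a set $Y$ of ordinals. Let $r\in K_{c'\cup c''}$ force the equality of two names $\dot Y'$ and $\dot Y''$ for $Y$, over $c'$ and $c''$ respectively. We claim that
\[
Y=\{\xi:\exists p\in\RR(c')\ (p\leq r\res c',\ p\res c\in K_c,\ p\Vdash\xi\in\dot Y')\}.
\]
One inclusion is clear. Suppose that $p$ is as displayed and $\xi\notin Y$. Take $p''\in K_{c''}$ below $r\res c''$ and $p\res c$ which forces $\xi\notin\dot Y''$. Then $p''\cup p\res(c'\setminus c)$ extends $r$, $p$ and $p''$, a contradiction. Hence $y\in L[x_c]$, and its transitive closure has size less than $\kappa$.
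\end{proof}

\begin{proof}[Proof of theorem \ref{upper}]
Let $\langle s_\xi:\xi<\kappa\rangle$ be definable over $H$. Say that $i\in s_\xi$ if and only if $H\models\varphi(\xi,i,\tau[K_c])$, where $\varphi$ has depth $m$ and $c\subseteq E$. Label $c$ by its bits up to height $m$. By lemma \ref{truth} the sequence is given by one of the systems treated at stage $m$. By lemma \ref{branch} it has the limit point $s=\{i:K_c\text{ meets }W'(i)\}$.

The tables $W'(i)$ are coded by $A_{m+1}$, which is definable by lemma \ref{An}. A condition belongs to $K_c$ if and only if it evaluates, level by level, to part of the generic functions, and these are definable from $x_c$. So $s$ is definable. Lemma \ref{limitpoints} now gives the definable branch property and the definable homogeneous sets.

Finally, let $T$ be definable in the very wide sense from $\tau[K_c]$. Each level of $T$ is an element of $H$ which is definable from $\tau[K_c]$ and an ordinal. By lemma \ref{od}, $T\subseteq L_\kappa[x_c]$. The canonical well-ordering of $L_\kappa[x_c]$ gives a definable isomorphism of $T$ with a tree on $\kappa$. So $T$ has a definable cofinal branch.
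\end{proof}

\section{The lower bound}\label{lower}

\begin{theorem}\label{low}
Let $\chi$ be an infinite regular cardinal, and let $\kappa=\chi^+$ in $V$. If $\kappa$ has the definable branch property, then $\kappa$ is predicatively weakly compact in $L$.
\end{theorem}

\begin{proof}
We first recall from \cite[\S5]{Le} why $\kappa$ is inaccessible in $L$. Otherwise $\kappa=(\chi^+)^{L[x]}$ for some $x\subseteq\chi$, and $L[x]$ satisfies $\chi^{<\chi}=\chi$. Carry out the Aronszajn--Specker construction of a special $\kappa$-Aronszajn tree in $L[x]$, always making the least choice. The tree is definable over $L_\kappa[x]$, and so is a copy of it on $\kappa$. It is still special in $V$, so it has no cofinal branch. This is a contradiction.

The definable branch property says that the definable relations on $H_\kappa$ form a tree family. Now apply theorem \ref{embedding} and corollary \ref{position}(1).
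\end{proof}

\begin{proof}[Proof of theorem \ref{main}]
By corollary \ref{position}(1) and theorem \ref{upper}, the consistency of (1) gives that of (3). Clearly (3) implies (2). By theorem \ref{low}, (2) implies that $\omega_1$ witnesses (1) in $L$.
\end{proof}

\section{The definable branch property on higher cardinals}\label{higher}

\begin{theorem}
In $L$, let $\kappa$ be the least predicatively weakly compact cardinal, and let $\chi<\kappa$ be infinite and regular. There is a generic extension, with no new sequences of ordinals of length less than $\chi$, in which $\kappa$ is the successor of $\chi$, GCH holds, and every $\kappa$-tree definable in the very wide sense has a definable cofinal branch.
\end{theorem}

\begin{proof}
In section \ref{coding} use only the levels $\beta\geq\chi$ and the ladders at levels above $\chi$. Let $S$ consist of the successors of limit cardinals above $\chi$. Let $\CC(E)$ add surjections $g^t:\chi\to\chi+a$ with conditions of size less than $\chi$.

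Grafting $r$ at $\rho=\chi$ now produces an extension of $r$. So the recursion in the proof of lemma \ref{reduce}, with $\rho=\chi$, meets any $\chi$ dense open sets. Thus $\QQ(E,\q)$ adds no $\chi$-sequences of ordinals, and $\CC(E)$ remains ${<}\chi$-closed and $\kappa$-c.c.\ in its extension. For a forest $c$ we still have $|\CC(c)|<\kappa$. Lemma \ref{decode} now recovers $G^t$ from $G^t\res I_\chi$. The limit of the masters $\q_m$ is taken with $\rho=\chi$, and the condensation argument uses hulls of size $\chi$. With $H=H_\kappa$, the other proofs are unchanged.

The extension has the form $L[Z]$ with $Z\subseteq\kappa$, and every subset of $\chi$ is in $L_\kappa[Z]$. There are no new bounded subsets of $\chi$. So GCH holds.
\end{proof}

Together with theorem \ref{low} this gives the exact strength at each $\aleph_n$.

\begin{coro}
For each $n\geq1$, the definable branch property on $\aleph_n$, with or without GCH, is equiconsistent with a predicatively weakly compact cardinal.
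\end{coro}

\end{document}
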